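# Short proofs of Paulin's concentration inequalities for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulin proved Bernstein inequalities for Markov chains in terms of the pseudo spectral gap and, for reversible chains, in terms of the asymptotic variance. His proof uses Kato's perturbation theory and estimates every coefficient of an eigenvalue expansion. We replace this by two quadratic-form estimates, each proved by completing one square. The proofs work on general state spaces and give all five of his Bernstein inequalities, with better constants and without his parity assumption. We also shorten the proof of his McDiarmid inequality for Markov chains.

## 1. Results

### Notation

Let $(X_i)_{i\ge1}$ be a stationary Markov chain on a measurable space, with kernel $P$ and marginal law $\pi$. Write $\pi(h)=\int h\,d\pi$. Inner products and norms are those of real $L^2(\pi)$, and a bounded function also denotes the operator of multiplication by it. Let $L^2_0$ be the mean-zero subspace, which we assume is nonzero. The operator $P$ is a contraction that fixes constants and preserves $L^2_0$.

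Put
$$
\delta_k=1-\big\|P^k|_{L^2_0}\big\|^2,\qquad \gamma_{\rm ps}=\sup_{k\ge1}\frac{\delta_k}{k}.
$$
Thus $\delta_k$ is the spectral gap of $(P^*)^kP^k$, and $\gamma_{\rm ps}$ is Paulin's *pseudo spectral gap*.

For a reversible chain, let $\mathcal E(v)=\langle v,(I-P)v\rangle$. The *spectral gap* and *absolute spectral gap* are
$$
\gamma=\inf_{0\ne v\in L^2_0}\frac{\mathcal E(v)}{\|v\|^2}\in[0,2],\qquad \gamma^*=1-\big\|P|_{L^2_0}\big\|.
$$
If $\gamma>0$, then $Z=(I-P)^{-1}$ exists on $L^2_0$. The *asymptotic variance* of $f\in L^2_0$ is
$$
\sigma^2(f)=\langle (I+P)f,Zf\rangle=2\langle f,Zf\rangle-\|f\|^2,
\qquad 0\le\sigma^2(f)\le \frac{2\|f\|^2}{\gamma}. \tag{1}
$$

Let $f_1,\dots,f_n$ be measurable functions with $\pi(f_i)=0$ and $|f_i|\le C$. Set
$$
S=\sum_{i=1}^n f_i(X_i),\qquad V=\sum_{i=1}^n\|f_i\|^2 .
$$
We exclude the trivial case $V=0$. When all $f_i$ equal $f$, we write $V_f=\|f\|^2$ and $\sigma^2=\sigma^2(f)$.

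### The two Bernstein inequalities

**Theorem 1.** *For every stationary chain and every $t>0$,*
$$
\mathbb P(|S|\ge t)\le 2\exp\left(-\frac{\gamma_{\rm ps}\,t^2}{8V+4Ct}\right).
$$

**Theorem 2.** *Suppose that the chain is reversible, $\gamma>0$, and all $f_i$ equal $f$. Then for every $n\ge1$ and $t>0$,*
$$
\mathbb P(|S|\ge t)\le 2\exp\left(-\frac{t^2}{2n\sigma^2+8Ct/\gamma}\right).
$$

Paulin's Bernstein inequalities are Theorems 3.9 and 3.11 of [1], in the numbering of the corrected arXiv version. They state that $\mathbb P(|S|\ge t)\le 2e^{-t^2/D}$ for the following five values of $D$.

| In [1] | Hypotheses | $D$ |
|---|---|---|
| (3.20) | reversible, $f_i=f$ | $2n(\sigma^2+0.8V_f)+10Ct/\gamma$ |
| (3.21) | reversible, $f_i=f$ | $(4nV_f+10Ct)/\gamma$ |
| (3.22) | reversible | $(8V+20Ct)/(2\gamma^*-(\gamma^*)^2)$ |
| (3.25) | $f_i=f$ | $(8(n+1/\gamma_{\rm ps})V_f+20Ct)/\gamma_{\rm ps}$ |
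| (3.26) | none | $(8V+20CtM/k_{\rm ps})/\gamma_{\rm ps}$ |

In the first two rows, [1] also assumes that $n$ is even or that the state space is finite. In the last row, $k_{\rm ps}$ is the least maximiser of $\delta_k/k$, and $M=\sum_r V_r^{1/2}/\min_r V_r^{1/2}$. Here $V_r$ is the part of $V$ coming from the indices congruent to $r$ modulo $k_{\rm ps}$.

All five inequalities follow from ours:

- Theorem 2 gives (3.20) directly, and (3.21) by (1).
- Theorem 1 gives (3.22), because $\gamma_{\rm ps}\ge\delta_1=2\gamma^*-(\gamma^*)^2$.
- Theorem 1 gives (3.25), because $V=nV_f$, and (3.26), because $M\ge k_{\rm ps}$.

The other principal result of [1], McDiarmid's inequality, is proved in Section 4.

### Earlier proofs

Paulin follows Lezaud [2]. He isolates the top of the spectrum of $Pe^{\theta f}$ with contours and Kato's stability theorem, expands it in a power series, and bounds every coefficient using a trace formula and combinatorial estimates.

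Jiang, Sun and Fan [3] obtain the optimal coefficient of $V$ in terms of the absolute gap. They use León–Perron operators, discretisation, and again Kato's series.

The simplest earlier proof we know of a bound of this type is Wagner's [4], written for one function of a finite reversible chain. It avoids perturbation theory. It reduces $\|Pe^{\theta f}\|$ to a $2\times2$ matrix, solves for the top eigenvalue, and estimates the seven parameters in the resulting formula. For the one-sided gap it also separates the positive and negative parts of the spectrum. Neither [3] nor [4] gives a bound in terms of $\sigma^2$, although both have a better coefficient of $V$ than Theorem 1 for nearly independent chains.

Other approaches do not recover Paulin's statements:

- Huang and Li [5] give an elementary proof under the weaker assumption of an iterated Poincaré gap $\eta$, which satisfies $\eta\ge\gamma_{\rm ps}/2$. Their bound has $C\sqrt{V_f}$ in place of $V_f$.
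- Zhu [6] restores $V_f$ by resolvent estimates. For a single function he obtains $4\exp\big(-\eta t^2/(160(nV_f+Ct))\big)$.
- Kachaiev [7] gives a short proof of the sharp Hoeffding inequality, which does not involve the variance.
- Lemańczyk [8] uses regeneration to get a bound involving $\sigma^2$ for geometrically ergodic chains, with a loss of constant factors and a $\log n$ term.

### What is new

The main contribution is the proofs of Lemmas 3 and 4 below, which replace all of the perturbation theory. Lemma 3 takes two displayed lines. Neither lemma requires an eigenvalue to be computed, or even to exist, so general state spaces need no extra work.

The resulting statements are also stronger than Paulin's. Theorem 1 removes the factor $M/k_{\rm ps}$, which answers the question in [1, Remark 3.12]. Theorem 2 removes the parity assumption and the term $0.8V_f$. Its Gaussian term is therefore exactly that of the central limit theorem.

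Several ingredients are borrowed. Bounding exponential moments by operator norms goes back to Gillman [9]. Splitting off the mean of a test function appears in [4]. Quadratic-form estimates of this kind are standard in continuous time [10, 11], where the bound with the exact asymptotic variance is due to Lezaud [12]. The division into residue classes comes from [1], following Janson [13]. We combine the classes by Hölder's inequality rather than Jensen's.

### The Chernoff step

Both proofs end in the usual way. Let $A,B>0$, and suppose that
$$
\log\mathbb E e^{\theta S}\le\frac{A\theta^2}{2(1-B\theta)}\qquad\text{for }0<\theta<1/B .
$$
Markov's inequality with $\theta=t/(A+Bt)$ then gives
$$
\mathbb P(S\ge t)\le\exp\left(-\frac{t^2}{2A+2Bt}\right). \tag{2}
$$
The lower tail is handled by replacing each $f_i$ by $-f_i$.

## 2. Proof of Theorem 1

Fix $k$ with $\delta_k>0$. If there is no such $k$, there is nothing to prove. Write $Q=P^k$ and $\delta=\delta_k$.

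**Lemma 3.** *If $\pi(g)=0$ and $|g|\le c<\delta$, then $\|Qe^{g/2}\|^2\le e^a$, where $a=\|g\|^2/(\delta-c)$.*

*Proof.* Write $h\in L^2(\pi)$ as $h=m+v$, with $m$ constant and $v\in L^2_0$. By Cauchy–Schwarz and AM–GM, $2m\langle g,v\rangle\le am^2+(\delta-c)\|v\|^2$. Hence
$$
\pi(gh^2)=2m\langle g,v\rangle+\pi(gv^2)\le a\|h\|^2+\delta\|v\|^2 .
$$
Since $\|Qh\|^2=m^2+\|Qv\|^2$ and $1+x\le e^x$, it follows that
$$
\|Qh\|^2\le\|h\|^2-\delta\|v\|^2\le\pi\big((1+a-g)h^2\big)\le e^a\,\|e^{-g/2}h\|^2 .
$$
Now take $h=e^{g/2}u$ with $u\in L^2(\pi)$ arbitrary. ∎

*Proof of Theorem 1.* Let $0<\theta<\delta/(2kC)$. For $1\le r\le k$, let $S_r$ be the sum of the terms of $S$ whose index is congruent to $r$ modulo $k$. These terms are sampled from a stationary chain with kernel $Q$, so
$$
\mathbb E e^{k\theta S_r}
=\big\langle 1,(Qe^{k\theta f_r})(Qe^{k\theta f_{r+k}})\cdots 1\big\rangle
\le\prod_{i\equiv r}\|Qe^{k\theta f_i}\|.
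$$
The products run over indices $i\le n$, and an empty product is $1$. Apply Hölder's inequality, and then Lemma 3 with $g=2k\theta f_i$ and $c=2k\theta C$:
$$
\log\mathbb E e^{\theta S}
\le\frac1k\sum_{r=1}^k\log\mathbb E e^{k\theta S_r}
\le\frac1k\sum_{i=1}^n\frac{2k^2\theta^2\|f_i\|^2}{\delta-2k\theta C}
=\frac{2V\theta^2}{\delta/k-2C\theta}.
$$
So (2) holds with $A=4Vk/\delta$ and $B=2Ck/\delta$, which gives
$$
\mathbb P(|S|\ge t)\le2\exp\left(-\frac{(\delta_k/k)\,t^2}{8V+4Ct}\right).
$$
Optimising over $k$ completes the proof. ∎

## 3. Proof of Theorem 2

To obtain the asymptotic variance, we expand the exponential to second order along one transition of the chain. Since $j!\ge2\cdot3^{j-2}$ for $j\ge2$, we have
$$
e^x\le1+x+\kappa x^2\quad\text{for }|x|\le c<3,\qquad\text{where }\kappa=\frac1{2(1-c/3)}. \tag{3}
$$

**Lemma 4.** *Let the chain be reversible. Suppose that $\pi(g)=0$ and $|g|\le c$, where $0<c<\gamma/3$. Put $K=e^{g/2}Pe^{g/2}$ and $d=1-3c/\gamma$. Then*
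$$
\|K\|\le1+\frac{\sigma^2(g)}{2d}.
$$

*Proof.* The operator $K$ is self-adjoint, and $|\langle u,Ku\rangle|\le\langle|u|,K|u|\rangle$. Its norm is therefore the supremum of $\langle u,Ku\rangle/\|u\|^2$ over nonzero $u\ge0$. Scale such a $u$ so that $u=1+v$ with $v\in L^2_0$. Then $\|u\|\ge1$, so it suffices to prove
$$
\langle u,Ku\rangle-\|u\|^2\le\frac{\sigma^2(g)}{2d}. \tag{4}
$$

For $j=1,2$, write $u_j=u(X_j)$ and $v_j=v(X_j)$. Put
$$
G=\tfrac12\big(g(X_1)+g(X_2)\big),\qquad w=(I+P)g\in L^2_0 .
$$
Then $\langle u,Ku\rangle=\mathbb E[u_1u_2e^G]$ and $|G|\le c$. By reversibility, the pair $(X_1,X_2)$ is exchangeable, and
$$
\mathbb EG=0,\qquad \mathbb E[(v_1+v_2)G]=\langle w,v\rangle,\qquad \mathbb EG^2=\tfrac12\langle w,g\rangle .
$$
As $u_1u_2\ge0$, we may bound $e^G$ by (3). The three resulting terms satisfy
$$
\begin{aligned}
\mathbb E[u_1u_2]&=\|u\|^2-\mathcal E(v),\\
\mathbb E[u_1u_2G]&=\langle w,v\rangle+\mathbb E[v_1v_2G]\le\langle w,v\rangle+c\|v\|^2,\\
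\mathbb E[u_1u_2G^2]&\le\mathbb E[u_1^2G^2]\le\frac{\langle w,g\rangle}{2(1-c)}+c\|v\|^2 .
\end{aligned}
$$
The last line uses $2u_1u_2\le u_1^2+u_2^2$, exchangeability, and $(1+v_1)^2\le\frac1{1-c}+\frac{v_1^2}{c}$.

Because $\gamma\le2$, we have $c<2/3$ and $(1-c/3)(1-c)\ge1-4c/3\ge d$. Hence $\kappa\le1$ and $\kappa/(1-c)\le1/(2d)$. The spectral gap gives $2c\|v\|^2\le(1-d)\mathcal E(v)$. Adding the three terms, with weights $1,1,\kappa$, yields
$$
\langle u,Ku\rangle-\|u\|^2
\le\langle w,v\rangle-d\,\mathcal E(v)+\frac{\langle w,g\rangle}{4d}
\le\frac{\langle w,Zw+g\rangle}{4d}.
$$
The second inequality is the expansion of $d\,\mathcal E\big(v-Zw/(2d)\big)\ge0$.

Finally, $Zw+g=Z\big((I+P)g+(I-P)g\big)=2Zg$. By (1), the numerator is $2\sigma^2(g)$. This proves (4). ∎

*Proof of Theorem 2.* Let $0<\theta<\gamma/(3C)$, and apply Lemma 4 with $g=\theta f$ and $c=\theta C$. By (3), $\pi(e^g)\le1+\kappa\|g\|^2\le1+\theta^2V_f/(2d)$. The Markov property then gives
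$$
\mathbb E e^{\theta S}
=\langle e^{g/2},K^{n-1}e^{g/2}\rangle
\le\pi(e^g)\,\|K\|^{n-1}
\le\exp\left(\frac{\big(V_f+(n-1)\sigma^2\big)\theta^2}{2(1-3C\theta/\gamma)}\right).
$$
By (2),
$$
\mathbb P(|S|\ge t)\le2\exp\left(-\frac{t^2}{2V_f+2(n-1)\sigma^2+6Ct/\gamma}\right). \tag{5}
$$
If $t\ge\gamma C$, then $2V_f\le2C^2\le2Ct/\gamma$, so (5) implies the theorem. If $t<\gamma C$, the bound in the theorem is at least $2e^{-\gamma^2/8}\ge2e^{-1/2}>1$, and so holds trivially. ∎

## 4. McDiarmid's inequality

In this section the chain need not be stationary or time-homogeneous, and $|\cdot|$ applied to a vector is the Euclidean norm. Optimising the following theorem over $\varepsilon$ gives exactly [1, Corollary 2.11].

**Theorem 5 (Paulin).** *Let $X=(X_1,\dots,X_N)$ be a Markov chain on Polish spaces. Let $\tau\ge1$ be an integer and $0\le\varepsilon<1$. Suppose that for all $i\le N-\tau$ and all states $z,z'$,*
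$$
d_{\rm TV}\big(\mathcal L(X_{i+\tau}\mid X_i=z),\ \mathcal L(X_{i+\tau}\mid X_i=z')\big)\le\varepsilon .
$$
*Let $F$ be measurable, with $|F(x)-F(x')|\le\sum_j c_j\mathbf 1\{x_j\ne x_j'\}$ for all $x,x'$. Then for $t>0$,*
$$
\mathbb P\big(|F(X)-\mathbb EF(X)|\ge t\big)\le2\exp\left(-\frac{2t^2}{\tau|c|^2}\Big(\frac{1-\varepsilon}{2-\varepsilon}\Big)^2\right).
$$

Paulin couples entire trajectories using Goldstein's maximal coupling theorem, and then bounds the norm of a mixing matrix. We keep his blocks and his martingale. We replace those two steps by a scalar recursion, in the spirit of Marton's one-step coupling [14].

We use the classical Azuma–Hoeffding inequality in the following form [15]. Let $F$ be a bounded function of random elements $Y_1,\dots,Y_m$, and put
$$
F_i(y_1,\dots,y_i)=\mathbb E[F\mid Y_1=y_1,\dots,Y_i=y_i].
$$
If changing $y_i$ alone changes $F_i$ by at most $r_i$, then for all real $\theta$ and all $t>0$,
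$$
\log\mathbb E e^{\theta(F-\mathbb EF)}\le\frac{\theta^2|r|^2}8,
\qquad
\mathbb P(|F-\mathbb EF|\ge t)\le2e^{-2t^2/|r|^2}. \tag{6}
$$
This is Hoeffding's lemma applied to each martingale increment, since given the past the $i$th increment lies in an interval of length $r_i$.

*Proof of Theorem 5.* Cut $X$ into consecutive blocks $Y_1,\dots,Y_m$ of length $\tau$, the last possibly shorter. Let $a_i$ be the sum of the $c_j$ over block $i$. By Cauchy–Schwarz, $|a|^2\le\tau|c|^2$.

For $i<m$ and $y=(y_1,\dots,y_i)$, define
$$
H_i(y,z)=\mathbb E\big[F(y,Y_{i+1},\dots,Y_m)\mid X_{i\tau}=z\big],
\qquad
b_i=\sup_{y,z,z'}|H_i(y,z)-H_i(y,z')|,
$$
and set $b_m=0$. Here $y$ and $z$ vary independently. The $b_i$ are finite because $F$ is bounded.

With $z$ fixed, changing $y_i$ changes $H_i$ by at most $a_i$. By the Markov property, $F_i(y)=H_i(y,z)$ when $z$ is the last coordinate of $y_i$. Also $F_m=F$. So (6) applies with $r=a+b$.

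We claim that
$$
b_i\le a_{i+1}+\varepsilon b_{i+1}\qquad(1\le i<m). \tag{7}
$$
For $i=m-1$ this follows from the hypothesis on $F$. For smaller $i$,
$$
H_i(y,z)=\mathbb E\big[H_{i+1}\big((y,Y_{i+1}),X_{(i+1)\tau}\big)\mid X_{i\tau}=z\big].
$$
Given starting states $z$ and $z'$, couple the two endpoints $X_{(i+1)\tau}$ so that they differ with probability at most $\varepsilon$. Fill in the rest of each block from its conditional law. Changing the first argument of $H_{i+1}$ costs at most $a_{i+1}$. Changing the second costs at most $b_{i+1}$, and only when the endpoints differ. This proves (7).

By (7) and the triangle inequality, $|b|\le|a|+\varepsilon|b|$. Therefore
$$
|r|\le|a|+\frac{|a|}{1-\varepsilon}\le\frac{2-\varepsilon}{1-\varepsilon}\sqrt\tau\,|c|,
$$
and (6) completes the proof. ∎

**Remark.** Paulin's Theorem 2.9 concerns arbitrary dependent blocks and takes a Marton coupling as a hypothesis. That is, the conditional laws given two histories $(y_1,\dots,y_i)$ that differ only in $y_i$ are coupled so that their $j$th blocks differ with probability at most $\Gamma_{ij}$. Taking expectations under this coupling shows that (6) applies with $r=\Gamma a$. Moreover $|\Gamma a|^2\le\|\Gamma\|^2s|c|^2$ if the blocks have size at most $s$. This proves that theorem. The argument in this remark is Paulin's own.
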